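\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\X{\mathbb{X}}
\def\s{\mathfrak{s}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cCFL{\mathcal{CFL}}
\def\cCFK{\mathcal{CFK}}
\DeclareMathOperator{\cfk}{CFK}
\DeclareMathOperator{\hfkhat}{\widehat{HFK}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\numberwithin{equation}{section}

\title[A large surgery formula with a uniform threshold]{A large surgery formula with a threshold independent of the knot}
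\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Truong showed that the knot Floer complex of the $(n,1)$--cable of the meridian, in a sufficiently large surgery along a knot $K$, is a refiltration of the complex of $K$. We prove that this formula holds, up to explicit acyclic direct summands, as soon as the surgery coefficient reaches a bound that does not depend on $K$. We determine exactly when this decomposition holds and when the extra summands vanish, which gives the optimal constant in Truong's theorem. The decomposition extends to every link in the complement of $K$, with $n$ replaced by the number of crossing changes needed to separate the link from $K$. As an application, we characterize the concordance invariant $\nu^+(K)$ by the range in which the formula holds up to local equivalence.
\end{abstract}

\maketitle

\section{Introduction}

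For a knot $K\subset S^3$ and an integer $t\geq 1$, write $S^3_t(K)$ for the result of $t$--framed surgery on $K$. The large surgery formula of Ozsv\'ath--Szab\'o \cite{OS04} and Rasmussen \cite{Ras} reads the Heegaard Floer complex of $S^3_t(K)$ in a spin$^c$ structure $\s_m$ off the knot Floer complex $C=\cfk^\infty(S^3,K)$. It requires $t$ to be large compared with the genus $g$ of $K$.

In \cite{Hed} Hedden found the filtration that the meridian of $K$ induces on the hat version of this complex, and in \cite{HKL} Hedden, Kim and Livingston found the full knot Floer complex of the meridian. In \cite{Tru} Truong did the same for the $(n,1)$--cable $\mu_n$ of the meridian, $n\geq 1$. To state her result, let $C(f,f')$ denote $C$ equipped with two filtrations $f$ and $f'$, given as functions of the usual filtration levels $i$ and $j$, and put
\[
\phi_a=\max(i,j-a),\qquad A_a=C(\phi_a,\phi_{a+n}).
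\]
Then \cite[Theorem 1.1]{Tru} says that
\begin{equation}\label{eq:truong}
\cfk^\infty(S^3_t(K),\mu_n,\s_m)\simeq A_m
\end{equation}
for all $t$ greater than an unspecified constant $T(m,n)$, which also depends on $K$. Extending the work of Hedden and Levine \cite{HL} on the case $n=1$, Zhou \cite{Zho} later expressed the left side of \eqref{eq:truong}, for every nonzero surgery coefficient, as a filtered mapping cone. For fixed $t$ the number of terms in this cone grows with $g$.

We show that Truong's complex splits off as a direct summand in a range that is independent of $K$, and we identify the complement. Define the \emph{error terms}
\[
E^v_a=\Cone\bigl(A_a\xrightarrow{\id}C(i,i)\bigr),\qquad
E^h_a=\Cone\bigl(A_a\xrightarrow{\id}C(j-a,\,j-a-n)\bigr).
\]
They are acyclic if the filtrations are ignored. Throughout, a complex indexed by $a$ has its Maslov grading raised by $\epsilon(a)$ and its second filtration raised by $\sigma(a)$, where
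\[
\epsilon(a)=\frac{(2a-t)^2-t}{4t},\qquad \sigma(a)=\frac{\epsilon(a)-\epsilon(a+n)}{2},
\]
and $\simeq$ means graded, doubly filtered homotopy equivalence. We read \eqref{eq:truong} with these shifts too. Let $v^-_a$ be the inclusion $C\{\phi_a\leq 0\}\to C\{i\leq 0\}$, and let $\nu^+(K)\leq g_4(K)$ be the concordance invariant of Hom and Wu \cite{HW}.

\begin{theorem}\label{thm:main}
Let $K$ be a knot in $S^3$, let $m\in\Z$ and $n,t\geq 1$, and put $c=\max(-m,\,m+n)$. If $t\geq 2c$, or if $t\geq c+\nu^+(K)$, then
\begin{equation}\label{eq:main}
\cfk^\infty(S^3_t(K),\mu_n,\s_m)\simeq A_m\oplus\bigoplus_{k\geq 1}\bigl(E^v_{m+kt}\oplus E^h_{m-kt}\bigr).
\end{equation}
More precisely, \eqref{eq:main} holds if and only if $v^-_c$ factors through $v^-_{t-c}$ up to homotopy.
\end{theorem}

All but finitely many of the error terms in \eqref{eq:main} are contractible as filtered complexes. As a corollary we obtain the exact range of the original formula.

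\begin{corollary}\label{cor:optimal}
For any $t\geq 1$, the equivalence \eqref{eq:truong} holds if and only if all the error terms in \eqref{eq:main} are contractible. For every knot $K$, the least integer $T\geq 0$ such that \eqref{eq:truong} holds for all $t>T$ is
\[
T(m,n)=g+\max(-m,\,m+n)-1.
\]
\end{corollary}

Thus the dependence on $K$ in Truong's theorem is unavoidable, and it is entirely accounted for by the error terms. That this value of $T$ suffices also follows from the truncation described in \cite{Zho}.

It turns out that only one property of $\mu_n$ matters for the decomposition: $n$ crossing changes pull it away from $K$. Let $J$ be any oriented link in the complement of $K$. Let $\cCFL(K\cup J)$ be the full link Floer complex, with variables $W$ and $Z$ for the basepoints on $K$, and let $\cA_s$ be the part in which the Alexander grading of $K$ equals $s$. Let $\cE^v_s$ and $\cE^h_s$ be the cones of the inclusions of $\cA_s$ into the corresponding parts of $Z^{-1}\cCFL(K\cup J)$ and $W^{-1}\cCFL(K\cup J)$.

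\begin{theorem}\label{thm:links}
Suppose that $J$ can be separated from $K$ by a sphere after $n\geq 1$ crossing changes between $K$ and $J$. Let $s\in\Z+\frac n2$ and put $c=|s|+\frac n2$. If $t\geq 2c$, or if $t\geq c+\nu^+(K)$, then, up to a grading shift in each summand,
\[
\cCFL(S^3_t(K),J,[s])\simeq\cA_s\oplus\bigoplus_{k\geq 1}\bigl(\cE^v_{s+kt}\oplus\cE^h_{s-kt}\bigr).
\]
\end{theorem}

Here $[s]$ is the spin$^c$ structure labeled by $s$ modulo $t$, and $s$ plays the role of $m+\frac n2$. For every $t\geq 1$ the theorem covers all but at most $n$ of the spin$^c$ structures, and Theorem~\ref{thm:allt} gives a decomposition for the remaining ones. The general surgery formulas of Manolescu--Ozsv\'ath \cite{MO} and Zemke \cite{Zem} require flip maps as extra input, whereas the right side above involves only the link Floer complex.

Our application concerns concordance. Two doubly filtered complexes are \emph{locally equivalent} if there are graded, filtered, $U$--equivariant chain maps in both directions that induce isomorphisms on homology.

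\begin{theorem}\label{thm:local}
In the notation of Theorem~\ref{thm:main}, $\cfk^\infty(S^3_t(K),\mu_n,\s_m)$ is locally equivalent to $A_m$ whenever $t\geq c+\min(c,\nu^+(K))$. If $c\geq\nu^+(K)$, for instance if $n\geq 2g_4(K)$, then it is locally equivalent to $A_m$ if and only if
\[
t\geq c+\nu^+(K).
\]
\end{theorem}

The torus knot $T_{2,2c+1}$ has $\nu^+=c$. Hence the uniform bound $2c$ cannot be lowered for any $m$ and $n$, even up to local equivalence.

The closest precedents for these results are the following. For the manifold $S^3_t(K)$ alone, Ni and Wu \cite{NW} showed that the large surgery formula gives the correct $d$--invariants for all $t\geq 1$, and Gainullin \cite{Gai} studied the rest of the homology. For the meridian itself, Hendricks, Hom, Stoffregen and Zemke \cite{HHSZ} found small models for the local equivalence class, including its involution. As in these papers, we cut down a mapping cone by comparing its two kinds of maps. The new point is that the comparison survives the presence of an arbitrary link $J$, at a cost of one unit for each crossing change. We prove this by placing an extra basepoint on a Heegaard diagram, a device borrowed from \cite{Hed,Tru}.

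\section{The knot Floer complex of cables of the meridian in positive surgery along a knot}\label{sec:cables}

We begin by recalling Zhou's formula. We work over $\F=\Z/2$. In this section all maps and homotopies are $U$--equivariant, homogeneous and filtered. A chain map $p$ \emph{factors through} $q$ if $p\simeq qf$ for some chain map $f$.

Let $\iota\colon C\to C$ be a graded homotopy equivalence that exchanges the filtrations $i$ and $j$ \cite{OS04}. Let $B_a=C(i,i)$, with the shifts attached to the index $a$, and define
\[
v_a=\id\colon A_a\to B_a,\qquad h_a=U^a\iota\colon A_a\to B_{a+t}.
\]
These maps are graded and filtered, because $\epsilon(a+t)=\epsilon(a)+2a$ and $\sigma(a+t)=\sigma(a)-n$. For $p\leq q$ congruent modulo $t$, let $\X[p,q]$ be the total complex of the zigzag
\[
A_p\xrightarrow{\ h\ }B_{p+t}\xleftarrow{\ v\ }A_{p+t}\xrightarrow{\ h\ }\cdots\xrightarrow{\ h\ }B_q\xleftarrow{\ v\ }A_q.
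\]
Here, as in every cone, the gradings of the targets are lowered by one.

\begin{theorem}[Zhou \cite{Zho}]\label{thm:zhou}
For $t\geq 1$ and all sufficiently large $k$,
\[
\cfk^\infty(S^3_t(K),\mu_n,\s_m)\simeq\X[m-kt,\,m+kt].
\]
\end{theorem}

\begin{remark}
The orientations of $\mu_n$ in \cite{Zho} and \cite{Tru} are opposite. We follow \cite{Tru}, so we have exchanged Zhou's two filtrations and written his index as $a+n$. For knots in $S^3$ the flip map may be taken to be $\iota$, by \cite[Lemma 2.18]{HL}.
\end{remark}

Fix a large $k$ and call the resulting complex $\X$. Let $\pi\colon\X\to A_m$ be the projection and $N$ its kernel. We have $\Cone(v_a)=E^v_a$ and $\Cone(h_a)\simeq E^h_a$, so $N$ is an iterated extension of the error terms in \eqref{eq:main}. The hat homology of a doubly filtered complex will mean the homology of its associated graded complex in first filtration level zero. It vanishes exactly when the complex is contractible. Put $\cF_a=C\{i=0,\ j\leq a\}$.

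\begin{lemma}\label{lem:error}
The hat homology of $E^v_a$ has dimension
\[
e(a)=\dim H_*\bigl(C\{i=0\}/\cF_a\bigr)+\sum_{a<b<a+n}\dim\hfkhat(K,b)+\dim H_*(\cF_{-a-n}),
\]
and that of $E^h_a$ has dimension $e(-a-n)$. Moreover $e(a)=0$ for $a\geq g$, and $e(g-1)>0$.
\end{lemma}

\begin{proof}
As in \cite[Corollary 1.2]{Tru}, the second filtration cuts $C\{\phi_a=0\}$ into the pieces
\[
\cF_a,\qquad C\{i=-l,\ j=a\}\quad(0<l<n),\qquad C\{i\leq -n,\ j=a\}.
\]
By symmetry the last piece is homotopy equivalent to $\cF_{-a-n}$. On associated graded complexes, $v_a$ includes the first piece into $C\{i=0\}$ and kills the others. This gives the formula for $e(a)$. The map $\iota$ identifies $E^h_a$ with $E^v_{-a-n}$, up to shifts and an exchange of the two filtrations. The last assertion holds because $\hfkhat(K,b)=0$ for $|b|>g$ and $\hfkhat(K,g)\neq 0$ \cite{OSgenus}.
\end{proof}

Next we compare the maps $v$ and $h$ using one filtration at a time. Put $A^-_a=C\{\phi_a\leq 0\}$ and $B^-=C\{i\leq 0\}\simeq\F[U]$. Let $v^-_a,h^-_a\colon A^-_a\to B^-$ be the inclusion and the map $U^a\iota$. Since $U^a\iota$ is a homotopy equivalence $A^-_a\to A^-_{-a}$,
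\begin{equation}\label{eq:sym}
h^-_a=v^-_{-a}\circ(\text{a homotopy equivalence}).
\end{equation}
The image of $v^-_a$ on homology is $U^{V_a}\F[U]$ for a nonincreasing sequence of integers $V_a\geq 0$, and $\nu^+(K)=\min\{a\mid V_a=0\}$ \cite{NW,HW}. If we keep only the first filtration on $\X$ and pass to a sublevel complex, the maps $v_a$ and $h_a$ become $v^-_a$ and $h^-_a$. If we keep only the second, they become $v^-_{a+n}$ and $h^-_{a+n}$.

\begin{definition}
For integers $a$ and $b$, write $a\preceq b$ if $v^-_a$ factors through $v^-_b$ as a map of complexes over $\F[U]$.
\end{definition}

\begin{lemma}\label{lem:order}
The relation $\preceq$ is transitive, and $a\preceq b$ whenever $b\geq\min(a,\nu^+(K))$.
\end{lemma}

\begin{proof}
Transitivity is clear. If $b\geq a$, use the inclusion $A^-_a\subset A^-_b$. If $b\geq\nu^+(K)$, then $v^-_b$ is onto on homology. Since $B^-\simeq\F[U]$, it then has a right inverse up to homotopy, so every map to $B^-$ factors through it.
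\end{proof}

\begin{proposition}\label{prop:factor}
The map $h_a$ factors through $v_{a+t}$ if and only if $-a\preceq a+t$. The map $v_a$ factors through $h_{a-t}$ if and only if $a+n\preceq t-a-n$.
\end{proposition}

\begin{proof}
By \eqref{eq:sym}, the first condition says that the first factorization exists when only the first filtration is kept. Likewise the second condition says that the second factorization exists when only the second filtration is kept. So both conditions are necessary.

For the converse, consider the second filtration level of a generator minus its first. Since $-n\leq\phi_{a+n}-\phi_a\leq 0$, this difference lies in $[\sigma(a+t),\sigma(a)]$ on $A_a$. It equals $\sigma(a)$ on $B_a$. Hence it weakly decreases from each term of the zigzag to the next one on its right. It follows that a map from one term to a term further right respects the second filtration as soon as it respects the first. Similarly, a map to a term further left respects the first filtration as soon as it respects the second. Apply this to the factoring map and to the homotopy.
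\end{proof}

The following change of basis is formal. We will use it again in Section~\ref{sec:links} for a zigzag of graded complexes over a different ring.

\begin{lemma}\label{lem:split}
Let $p\leq q$ be indices that occur in $\X$. Suppose that, within $\X$, the map $h_a$ factors through $v_{a+t}$ for all $a\geq q$, and $v_a$ factors through $h_{a-t}$ for all $a\leq p$. Then
\[
\X\cong\X[p,q]\oplus\bigoplus_{a>q}\Cone(v_a)\oplus\bigoplus_{a<p}\Cone(h_a),
\]
where $a$ runs over the indices that occur in $\X$.
\end{lemma}

\begin{proof}
Write $\X$ as the cone of $\Delta\colon\bigoplus A_a\to\bigoplus B_a$. Let $\Delta_0$ be obtained from $\Delta$ by deleting the $h_a$ with $a\geq q$ and the $v_a$ with $a\leq p$. The cone of $\Delta_0$ is the stated direct sum. For each deleted map choose a factorization $h_a\simeq v_{a+t}f_a$ or $v_a\simeq h_{a-t}f'_a$, and let $F$ be the sum of all the $f_a$ and $f'_a$. Then $\Delta\simeq\Delta_0(\id+F)$. The map $F$ moves every term further from $[p,q]$, so it is nilpotent and $\id+F$ is an automorphism. Therefore the two cones are isomorphic.
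\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:order}, each of the two numerical hypotheses implies $c\preceq t-c$. Assume this relation. Then
\begin{align*}
-a\leq c&\preceq t-c\leq a+t &&\text{for } a\geq m,\\
a+n\leq c&\preceq t-c\leq t-a-n &&\text{for } a\leq m.
\end{align*}
By Lemma~\ref{lem:order} and Proposition~\ref{prop:factor}, we may apply Lemma~\ref{lem:split} with $p=q=m$. This gives \eqref{eq:main}, since the error terms beyond the ends of $\X$ are contractible by Lemma~\ref{lem:error}.

Conversely, suppose that $\X\simeq A_m\oplus E$, where $E$ is the sum of the error terms. For a complex $Y$, let $[Y]$ be the finite-dimensional space of homotopy classes of graded, filtered chain maps $A_m\to Y$. Since $N$ is an iterated extension of the summands of $E$, we have $\dim[N]\leq\dim[E]$. The sequence $[N]\to[\X]\to[A_m]$ is exact and $\dim[\X]=\dim[A_m]+\dim[E]$, so its second map is onto. Thus there is a chain map $\rho\colon A_m\to\X$ with $\pi\rho\simeq\id$.

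Let $\rho_a$ be the component of $\rho$ in $A_a$, so that $\rho_m\simeq\id$. The components of $\rho$ in $B_{m+t}$ and $B_m$ are homotopies $h_m\rho_m\simeq v_{m+t}\rho_{m+t}$ and $v_m\rho_m\simeq h_{m-t}\rho_{m-t}$. Proposition~\ref{prop:factor} gives $-m\preceq t+m$ and $m+n\preceq t-m-n$. One of these two relations is $c\preceq t-c$.
\end{proof}

To find the optimal constant we must also exclude accidental equivalences outside the range of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:necessary}
If $\X$ is locally equivalent to $A_m$, then $V_{t-c}\leq V_c$. If $\X\simeq A_m$, then $V_{t-c}=0$.
\end{lemma}

\begin{proof}
Let $\X^-$ and $N^-$ be the subcomplexes on which the first filtration is at most zero, and consider $\pi_*\colon H_*(\X^-)\to H_*(A^-_m)$. As an unfiltered complex $N$ is acyclic, so $\pi_*$ is an isomorphism after inverting $U$.

Suppose that $\X$ and $A_m$ are locally equivalent. Modulo torsion, the source and target of $\pi_*$ are then copies of $\F[U]$ generated in the same degree, so $\pi_*$ is onto modulo torsion. The connecting map $H_*(A^-_m)\to H_*(N^-)$ factors through the free module $H_*(B^-)\oplus H_*(B^-)$, so every torsion class lies in the image of $\pi_*$ as well. Hence $\pi_*$ is onto. In particular, the image of $h^-_m$ on homology lies in that of $v^-_{m+t}$. By \eqref{eq:sym} this says $V_{t+m}\leq V_{-m}$. The same argument for the second filtration, applied to $v^-_{m+n}$ and $h^-_{m+n-t}$, gives $V_{t-m-n}\leq V_{m+n}$. One of these inequalities is $V_{t-c}\leq V_c$.

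If $\X\simeq A_m$, then the source and target of $\pi_*$ have the same finite dimension in each degree. So $\pi_*$ is bijective and $N^-$ is acyclic. Inside $N^-$, the only map to the term $B_{m+t}$ is $v^-_{m+t}$, which must therefore be onto on homology. Thus $V_{t+m}=0$. The second filtration and the term $B_m$ give $V_{t-m-n}=0$ in the same way.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
If all the error terms are contractible, then so is $N$, and $\pi$ is a homotopy equivalence. Conversely, if \eqref{eq:truong} holds, then $t\geq c+\nu^+(K)$ by Lemma~\ref{lem:necessary}. So \eqref{eq:main} holds too, and comparing the dimensions of hat homology shows that the error terms are contractible.

By Lemma~\ref{lem:error}, \eqref{eq:truong} therefore holds if and only if
\[
e(kt+m)=e(kt-m-n)=0\quad\text{for all }k\geq 1.
\]
The smallest argument of $e$ here is $t-c$. So the condition holds when $t\geq g+c$ and fails when $t=g+c-1\geq 1$.
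\end{proof}

\begin{remark}
If $g>c$, then $t=g+c-1$ lies in the range $t\geq 2c$. In that case the two sides of \eqref{eq:truong} have hat homology of different dimensions, so the failure does not depend on how the gradings are normalized.
\end{remark}

\section{The link Floer complex of an arbitrary link in positive surgery along a knot}\label{sec:links}

In this section we prove Theorem~\ref{thm:links}. Let $L=K\cup J$, where $J$ has components $J_1,\dots,J_r$, and let $\ell$ be the total linking number of $K$ with $J$. Choose a Heegaard diagram with basepoints $w,z$ on $K$ and $w_l,z_l$ on $J_l$. The complex $\cCFL(L)$ is finitely generated and free over $R[W,Z]$, where $R=\F[W_1,Z_1,\dots,W_r,Z_r]$ and each variable records the multiplicity of a disk at the corresponding basepoint. Put $U=WZ$. The Alexander grading $\gr_K$ of the component $K$ takes values in $\Z+\frac\ell2$, and $Z$ and $W$ have degrees $1$ and $-1$.

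We use the following standard facts \cite{OSlinks,MO}.
\begin{enumerate}
\item[(F1)] Setting all $Z_l=1$, or all $W_l=1$, turns $\cCFL(L)$ into a complex for $K$ with free basepoints. Over $\F[W,Z]$ this is homotopy equivalent to the complex $\cCFK(K)$ of $K$ alone. The Alexander grading of $\cCFK(K)$ corresponds to $\gr_K-\frac\ell2$ in the first case and to $\gr_K+\frac\ell2$ in the second.
\item[(F2)] For the split union, $\cCFL(K\sqcup J)\simeq\cCFK(K)\otimes_{\F[U]}\cD$, where $\cD$ is the complex of $J$ with a free basepoint weighted by $U$. This is the K\"unneth formula for the sum of $K$ with a split unknot added to $J$.
\item[(F3)] Multiplication by $U$ on $\cCFL(L)$ is homotopic to multiplication by $W_lZ_l$.
\end{enumerate}

Let $\cA_s$, $\cB_s$ and $\widetilde\cB_s$ be the parts of $\cCFL(L)$, $Z^{-1}\cCFL(L)$ and $W^{-1}\cCFL(L)$ with $\gr_K=s$. They are complexes over $R[U]$. Let $v_s\colon\cA_s\to\cB_s$ and $\tilde v_s\colon\cA_s\to\widetilde\cB_s$ be the inclusions, so that $\cE^v_s=\Cone(v_s)$ and $\cE^h_s=\Cone(\tilde v_s)$. We need the following case of Zemke's sublink version of the link surgery formula of \cite{MO}.

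\begin{theorem}[{Zemke \cite[Section 1.4]{Zem}}]\label{thm:zemke}
For $t\geq 1$ there are homogeneous $R[U]$--linear homotopy equivalences $\Phi_s\colon\widetilde\cB_s\to\cB_{s+t}$ such that, with $h_s=\Phi_s\tilde v_s$,
\[
\cCFL(S^3_t(K),J,[s])\simeq\Cone\Bigl(v+h\colon\prod_{k\in\Z}\cA_{s+kt}\to\prod_{k\in\Z}\cB_{s+kt}\Bigr)
\]
as complexes over $R$. The equivalence is graded once each term is suitably shifted.
\end{theorem}

As usual, this equivalence and its consequences are understood with power series coefficients, which we omit from the notation. The map $v_s$ is an isomorphism for $s\gg 0$, and $\tilde v_s$ is an isomorphism for $s\ll 0$. So the cone may be replaced by a finite zigzag $\X=\X[s-kt,s+kt]$, formed as in Section~\ref{sec:cables} from the complexes $\cA$ and $\cB$.

The argument of Proposition~\ref{prop:factor} is no longer available, and we know nothing about the maps $\Phi_s$. Instead we compare $L$ with a split link. Maps for a crossing change between different components were constructed from cobordisms by Borodzik--Gorsky \cite{BG} and Alishahi--Gorsky--Liu \cite{AGL}. We give a direct proof of the version that we need.

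\begin{lemma}\label{lem:crossing}
Let $L$ and $L'$ differ by a crossing change between $K$ and $J$. There are homogeneous $R[W,Z]$--linear chain maps in both directions between $\cCFL(L)$ and $\cCFL(L')$ that raise $\gr_K$ by $\frac12$ and become homotopy equivalences after inverting $Z$. There are also such maps that lower $\gr_K$ by $\frac12$ and become homotopy equivalences after inverting $W$.
\end{lemma}

\begin{proof}
We prove the first statement. The second follows by exchanging the roles of $w$ and $z$. Suppose that the crossing involves $J_1$. We first construct one Heegaard diagram for both links.

Take a ball and a disk $D$ in its boundary. In $D$ draw disjoint arcs $\eta_0$ from $w$ to $z$ and $\eta_l$ from $w_l$ to $z_l$. For $l\geq 1$ let $\beta_l$ be the boundary of a thin neighborhood of $\eta_l$. Let $\delta\subset D$ be an arc from $z$ to a new point $z'$ that crosses $\eta_1$ once and $\beta_1$ twice, and whose interior misses the other arcs and circles. Pushing the interiors of $\eta_0,\dots,\eta_r$ into the ball gives a trivial tangle.

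To get a second tangle, replace $\eta_0$ by an arc from $w$ to $z'$ that follows $\eta_0\cup\delta$ but detours around $\beta_1$. Push the arcs into the ball, and then slide the endpoint $z'$ back to $z$ along $\delta$. The new strand passes under the strand of $J_1$ and returns over it. So the second tangle is obtained from the first by pushing a finger of $K$ through $J_1$. Every crossing change between $K$ and $J_1$ has this form, for a suitable labeling of the ends of $\eta_1$: take a neighborhood of the finger, and join it by thin tubes to small balls on the other components of $J$.

Attach one-handles to the ball, away from $L$ and with feet outside $D$, until the complement is a handlebody that meets $L$ in trivial arcs. The belt circles of these handles, together with $\beta_1,\dots,\beta_r$, are the $\beta$--curves of a diagram for $L$. Push the $\alpha$--curves off $\delta$ over its endpoint $z'$, and make the diagram admissible by isotopies that avoid $\delta$. Replacing $z$ by $z'$ now gives a diagram for $L'$.

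The two points of $\delta\cap\beta_1$ have opposite signs and cut $\beta_1$ into two arcs. For a generator $x$, let $\chi(x)\in\{0,1\}$ record which arc contains its point on $\beta_1$. For $\psi\in\pi_2(x,y)$, the difference $n_z(\psi)-n_{z'}(\psi)$ is the intersection number of $\delta$ with the boundary of the domain of $\psi$. Since $\delta$ meets no curve other than $\beta_1$, the two arcs can be labeled so that
\[
n_z(\psi)-n_{z'}(\psi)=\chi(x)-\chi(y).
\]
The two differentials count the same holomorphic disks. Hence
\[
f(x)=Z^{\chi(x)}x,\qquad f'(x)=Z^{1-\chi(x)}x
\]
define homogeneous chain maps $f\colon\cCFL(L)\to\cCFL(L')$ and $f'\colon\cCFL(L')\to\cCFL(L)$, and both composites equal $Z$. If $f$ raises $\gr_K$ by $d$, then $f'$ raises it by $1-d$.

It remains to show that $d=\frac12$. The linking numbers of $L$ and $L'$ differ by one. By (F1), the two specializations of $f$ give endomorphisms of $\cCFK(K)$ of Alexander degrees $d+\frac12$ and $d-\frac12$, and both become equivalences after inverting $Z$. Such an endomorphism induces a nonzero map on
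\[
H_*(\cCFK(K)/W)/\text{torsion}\cong\F[Z],
\]
so its degree is nonnegative. Thus $d\geq\frac12$. The same argument for $f'$ gives $1-d\geq\frac12$.
\end{proof}

From now on assume that $n\geq 1$ crossing changes between $K$ and $J$ turn $L$ into a split link. These changes do not affect the isotopy class of $K$ or of $J$, so the split link is $L_0=K\sqcup J$. Note that $n\equiv\ell\pmod 2$. The relation $\preceq$ below is the one defined in Section~\ref{sec:cables}, which depends only on $K$.

\begin{proposition}\label{prop:general}
Let $s,s'\in\Z+\frac n2$, and let $\Phi\colon\widetilde\cB_s\to\cB_{s'}$ and $\Psi\colon\cB_{s'}\to\widetilde\cB_s$ be any homogeneous $R[U]$--linear chain maps.
\begin{enumerate}
\item If $\frac n2-s\preceq s'-\frac n2$, then $\Phi\tilde v_s$ factors through $v_{s'}$.
\item If $s'+\frac n2\preceq -s-\frac n2$, then $\Psi v_{s'}$ factors through $\tilde v_s$.
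\end{enumerate}
In particular, (1) applies when $s+s'\geq n$, and (2) applies when $s+s'\leq -n$.
\end{proposition}

\begin{proof}
We prove (1). Put $a=s-\frac n2$ and $b=s'-\frac n2$, and mark the objects attached to $L_0$ with a superscript $0$. Composing maps from Lemma~\ref{lem:crossing}, we obtain
\[
P\colon\cCFL(L)\to\cCFL(L_0),\qquad Q\colon\cCFL(L_0)\to\cCFL(L)
\]
of degrees $-\frac n2$ and $\frac n2$. They induce homotopy equivalences $P_W\colon\widetilde\cB_s\to\widetilde\cB^0_a$ and $Q_Z\colon\cB^0_b\to\cB_{s'}$, with $P_W\tilde v_s=\tilde v^0_aP$ and $Q_Zv^0_b=v_{s'}Q$. Choose $\Phi^0\colon\widetilde\cB^0_a\to\cB^0_b$ with $\Phi\simeq Q_Z\Phi^0P_W$.

The part of $\cCFK(K)$ in Alexander grading $a$ is $A^-_a$. By (F2) and the equivalence $B^-\simeq\F[U]$, we may identify both $\widetilde\cB^0_a$ and $\cB^0_b$ with $\cD$, in such a way that $\tilde v^0_a$ and $v^0_b$ become
\[
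h^-_a\otimes\id\colon A^-_a\otimes\cD\to\cD,\qquad v^-_b\otimes\id\colon A^-_b\otimes\cD\to\cD.
\]
The hypothesis is $-a\preceq b$, so by \eqref{eq:sym} there is a map $f$ with $h^-_a\simeq v^-_bf$. The maps $f$ and $\Phi^0$ act on different tensor factors, and therefore
\[
\Phi^0\tilde v^0_a=h^-_a\otimes\Phi^0\simeq v^0_b\,(f\otimes\Phi^0).
\]
It follows that
\[
\Phi\tilde v_s\simeq Q_Z\Phi^0\tilde v^0_aP\simeq Q_Zv^0_b(f\otimes\Phi^0)P=v_{s'}\,Q(f\otimes\Phi^0)P,
\]
which proves (1).

The proof of (2) is the same with $W$ and $Z$ exchanged. Now $P$ has degree $\frac n2$ and $Q$ has degree $-\frac n2$, and the hypothesis says that $v^-_{s'+n/2}$ factors through $h^-_{s+n/2}$. The final sentence follows from Lemma~\ref{lem:order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Either hypothesis gives $c\preceq t-c$. Let $u\equiv s\pmod t$. If $u\geq s$, then
\[
\tfrac n2-u\leq c\preceq t-c\leq u+t-\tfrac n2,
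\]
so $h_u$ factors through $v_{u+t}$ by Proposition~\ref{prop:general}(1). If $u\leq s$, then
\[
u+\tfrac n2\leq c\preceq t-c\leq t-u-\tfrac n2,
\]
so $v_u$ factors through $h_{u-t}$ by Proposition~\ref{prop:general}(2), applied to a homotopy inverse of $\Phi_{u-t}$. Now apply Lemma~\ref{lem:split} with $p=q=s$, and note that $\Cone(h_u)\simeq\cE^h_u$.
\end{proof}

The same argument gives a decomposition with no condition on $t$ or on the spin$^c$ structure.

\begin{theorem}\label{thm:allt}
Let $t\geq 1$ and $s\in\Z+\frac n2$. In the class $s+t\Z$, let $p$ be the largest element with $2p\leq t-n$, and let $q$ be the smallest with $2q\geq n-t$. Then $p\leq q$, and
\[
\cCFL(S^3_t(K),J,[s])\simeq\X[p,q]\oplus\bigoplus_{k\geq 1}\bigl(\cE^v_{q+kt}\oplus\cE^h_{p-kt}\bigr).
\]
Taken over all $t$ spin$^c$ structures, the complexes $\X[p,q]$ contain at most $n$ terms $\cB_u$ in total.
\end{theorem}

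\begin{proof}
We have $p-q\leq t-n<t$, so $p\leq q$. If $u\geq q$ then $u+(u+t)\geq n$, and if $u\leq p$ then $(u-t)+u\leq -n$. Proposition~\ref{prop:general} and Lemma~\ref{lem:split} give the decomposition. The term $\cB_u$ occurs in $\X[p,q]$ exactly when $p<u\leq q$, that is, when $|2u-t|<n$. At most $n$ elements $u\in\Z+\frac n2$ satisfy this inequality.
\end{proof}

\begin{remark}
For $J=\mu_n$ one may use Proposition~\ref{prop:factor} in place of Proposition~\ref{prop:general}. This gives Theorem~\ref{thm:allt} with the explicit complexes of Section~\ref{sec:cables}, the index $u$ being replaced by $a=u-\frac n2$. Negative surgeries are covered by applying Theorem~\ref{thm:allt} to the mirror of $L$, which has the same $n$, and dualizing.
\end{remark}

\section{Local equivalence and knot concordance}

The local equivalence class of the knot Floer complex is an invariant of homology concordance; see \cite{DHST,HHSZ}. The error terms do not contribute to it.

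\begin{proof}[Proof of Theorem~\ref{thm:local}]
If $t\geq c+\min(c,\nu^+(K))$, then \eqref{eq:main} holds. The error terms are acyclic, so the inclusion of $A_m$ and the projection onto it form a local equivalence. Now let $c\geq\nu^+(K)$, and suppose that the two complexes are locally equivalent. Lemma~\ref{lem:necessary} gives $V_{t-c}\leq V_c=0$, so $t-c\geq\nu^+(K)$. Finally, $c\geq\frac n2$ and $\nu^+(K)\leq g_4(K)$, so $n\geq 2g_4(K)$ implies $c\geq\nu^+(K)$.
\end{proof}

For a general knot $J$, local equivalence is defined over $\F[W_1,Z_1]$ by graded maps that induce isomorphisms on homology after inverting $W_1Z_1$.

\begin{corollary}\label{cor:local}
Let $J$ be a knot that can be separated from $K$ by $n\geq 1$ crossing changes between $K$ and $J$.
\begin{enumerate}
\item For all $t\geq 2|s|+n$, the complex $\cCFK(S^3_t(K),J,[s])$ is locally equivalent to $\cA_s$ up to a grading shift.
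\item The complex $\cCFK(S^3_1(K),J)$ is locally equivalent to $\X[-\frac n2,\frac n2]$, a zigzag with $2n+1$ terms.
\end{enumerate}
\end{corollary}

\begin{proof}
The maps $v_u$ and $\tilde v_u$ become isomorphisms after inverting $U$. By (F3), their cones become acyclic after inverting $W_1Z_1$. Now apply Theorems~\ref{thm:links} and~\ref{thm:allt}.
\end{proof}

When $J$ is the meridian, part (2) gives a three-term model for the local equivalence class, as was found in \cite[Theorem 1.2]{HHSZ}.

\begin{remark}
One range is not settled by Theorem~\ref{thm:local}. When $c<\nu^+(K)$ and $t<2c$, the condition $c\preceq t-c$ is sufficient for local equivalence and the condition $V_{t-c}\leq V_c$ is necessary. We do not know an exact criterion that applies to all knots in this range.
\end{remark}

We end with some examples.

\begin{example}[Satellites of the meridian and twisting circles]
Let $J$ be any satellite of the meridian whose pattern meets a meridional disk of the solid torus in $n$ points. Passing a strand of $K$ across that disk separates $K$ from $J$ with $n$ crossing changes. The same number suffices if $J$ bounds a disk that meets $K$ in $n$ points, as a crossing circle or the axis of an $n$--braid does. In all these cases Theorem~\ref{thm:links} applies for $t\geq 2|s|+n$, however complicated $K$ is.
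\end{example}

\begin{example}[$L$--space knots]
If $K$ is an $L$--space knot, then $A^-_a\simeq\F[U]$ and $v^-_a$ is multiplication by $U^{V_a}$. So $a\preceq b$ if and only if $V_b\leq V_a$. Hence the decomposition \eqref{eq:main} and the local equivalence with $A_m$ both hold exactly when $V_{t-c}\leq V_c$. For $K=T_{2,2g+1}$ we have $V_a=\lceil(g-a)/2\rceil$ for $|a|\leq g$. If $g>c$, the condition is $t\geq 2c$ when $g-c$ is even and $t\geq 2c-1$ when $g-c$ is odd. By contrast, $T(m,n)=g+c-1$.
\end{example}

\begin{example}[The exceptional spin$^c$ structures]
Let $t\geq n$ be odd and let $K=T_{2,t+2}$, so that $\nu^+(K)=(t+1)/2$. Exactly $t-n$ integers $m$ satisfy $2c\leq t$, and they are distinct modulo $t$. Every other $m$ has $c\geq\nu^+(K)$ and $t<c+\nu^+(K)$. By Theorem~\ref{thm:local}, there are exactly $n$ spin$^c$ structures in which the complex of $\mu_n$ is not locally equivalent to $A_m$ for any choice of the label $m$.
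\end{example}

\end{document}
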